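# The equilibrium energy distributions of long-range interaction systems with arbitrary many-body couplings

Claude

*Autonomous unpublished manuscript*

In this paper we determine the energy distribution of one subsystem in a system whose m-body interaction energies are products of subsystem energies. Earlier derivations fix the m-body coupling at $\lambda^{m-1}$ and postulate a maximum entropy principle. We allow arbitrary nonnegative couplings and assume only equal a priori probability on the exact energy surface. The possible thermodynamic limits are proved to be exactly the normalized products of q-exponentials and their limits, with an error bound that is uniform in the couplings and the energy. For log-concave couplings a single q-exponential appears, and $q-1$ equals the mean fraction of the system taking part in one interaction. In particular, a pure m-body interaction among N subsystems gives $q=1+m/N$. Finally, we show which forms of income distribution such models can and cannot produce.

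## 1 Introduction

When interactions have long range, the energy of a system is not the sum of the energies $u_i$ of its parts. Liu, Zhang, He, Xu and Huang [1] took the m-body energy to be $\lambda^{m-1}$ times a product of m subsystem energies, so that $1+\lambda E=\prod_i(1+\lambda u_i)$. Maximizing the Shannon entropy then gave the q-exponential $p(u)\propto(1+\lambda u)^{-\gamma}$, with $q=1+1/\gamma$. The same composition rule appears in the work of Wang [2], and Biró and Ván [3,4] treated general associative rules. All of these derivations use a function of the energy that is additive. For the interactions considered here, that property is lost when the couplings are changed independently. Microcanonical derivations with a finite heat bath [5,6], including one with a product interaction between system and bath [7], give $q\to1$ as the bath grows. Superstatistics [8] gives many other laws, but takes the distribution of temperature as an input.

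This paper has two aims. First, we remove both the tuning of the couplings and the entropy hypothesis, and find every limiting distribution that can occur. Second, we explain why the q-exponential is robust and what its index measures.

Several ingredients are known. Symmetric polynomials of high degree in independent variables were studied by Halász and Székely [9,10]. Marginals of sets defined by an additive constraint are treated in [11], and asymptotic independence for log-concave measures in [12]. The class of densities that we obtain comes from the theory of Thorin and Bondesson [13]. To our knowledge, its identification as the set of equilibrium laws of these systems is new, as is the formula for q.

## 2 Model

### 2.1 Energy and ensemble

Two subsystems have energy $a_1(u_1+u_2)+a_2u_1u_2$. A third brings a term $a_3u_1u_2u_3$, and we impose no relation between $a_3$ and the lower couplings. For $N\ge3$ subsystems with $u_i>0$ we take

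$$H(u)=\sum_{m=1}^N a_m e_m(u),\qquad e_m(u)=\sum_{i_1<\dots<i_m}u_{i_1}\cdots u_{i_m}. \tag{1}$$

The couplings $a_m\ge0$ and the total energy $E>0$ may depend on N in any way. We require only that $a_m>0$ for some $m<N$. The ensemble is the probability measure proportional to $\delta(H-E)\,du$, and $\langle\cdot\rangle$ denotes its average. The density of $u_1$ is written $p_N$.

Put $n=N-1$ and $H=A+u_NB$, where $A=\sum_{m=1}^n a_me_m$ and $B=\sum_{m=0}^n a_{m+1}e_m$ depend on $u_1,\dots,u_n$, and $e_0=1$. These n variables have density

$$\rho=\frac{\mathbf 1\{A<E\}}{Z(E)\,B}. \tag{2}$$

To see that Z is finite, note that it is nondecreasing and that $\int_0^E Z=\mathrm{vol}\{H\le E\}$. Take $m<N$ with $a_m>0$. On this set the logarithms of the m largest energies sum to at most $t=\ln(E/a_m)$. Integrating with the next largest logarithm y held fixed bounds the volume by a multiple of $\int_{-\infty}^{t/m}(t-my)^me^{(N-m)y}dy<\infty$.

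We often use $x_i=\ln u_i$. Let f be the density of $x_1$, let $\Phi=1-\bar\Phi$ be its distribution function, and let L be its standard deviation. The letters C and c denote positive absolute constants, which may change from line to line.

### 2.2 The probability distribution of energy

Call $F(u)=-up'(u)/p(u)$ the *local exponent* of a density p. Let $\mathcal T$ be the set of probability densities on $(0,\infty)$ for which

$$F(u)=\int_{[0,\infty]}\frac{(1+z)u}{1+zu}\,\kappa(dz) \tag{3}$$

with a finite positive measure $\kappa$. The integrand equals 1 at $z=\infty$. If $\kappa$ has finite support in $(0,\infty)$, then $p\propto\prod_j(1+z_ju)^{-\gamma_j}$.

**Theorem 1.** For all N, all couplings and all E, there is $p\in\mathcal T$ with

$$\|p_N-p\|_1\le C\min\{LN^{-1/3}\ln^3N,\ L^{-1}\}\le CN^{-1/6}\ln^{3/2}N .$$

**Theorem 2.** A probability measure on $(0,\infty)$ is the weak limit of $p_N$ for some sequence of systems with $N\to\infty$ if and only if it has a density $p\in\mathcal T$. Along any such sequence, for each fixed k, the law of $(u_1,\dots,u_k)$ converges to $p^{\otimes k}$ in total variation.

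Call the couplings *log-concave* if the positive ones have consecutive indices and $a_m^2\ge a_{m-1}a_{m+1}$. This includes the couplings of [1] and every pure m-body interaction. Define the mean interaction fraction

$$\theta=\frac1{NE}\Big\langle\sum_m m\,a_me_m\Big\rangle\in(0,1),$$

and write $p_{\lambda,\gamma}(u)=\lambda(\gamma-1)(1+\lambda u)^{-\gamma}$.

**Theorem 3.** For log-concave couplings there are $\lambda>0$ and $\gamma>1$ such that, with $q=1+1/\gamma$,

$$\|p_N-p_{\lambda,\gamma}\|_1+|q-1-\theta|\le C(1-\theta)^{-2}N^{-1/3}\ln^3N .$$

**Corollary.** Suppose also that $\theta\to\theta_0\in(0,1)$ as $N\to\infty$. Then there are integers $m=\theta_0N+o(N)$ and numbers $\lambda_N>0$ such that $\lambda_Nu_1$ converges in total variation to $p_{1,1/\theta_0}$, and

$$\frac{a_{m+1}}{a_m}\le\lambda_N\le\frac{a_m}{a_{m-1}},\qquad \frac1N\ln\frac{E\lambda_N^m}{a_m}\to\frac{\theta_0}{1-\theta_0}. \tag{4}$$

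As in [1], define the average internal energy $\tilde u$ by $H(\tilde u,\dots,\tilde u)=E$. For $a_m=\lambda^{m-1}$ with $\lambda$ and $\tilde u$ fixed, Eq. (4) reads $\lambda_N=\lambda$ and $1/\theta_0=1+1/\ln(1+\lambda\tilde u)$, which is the distribution found there. For a pure m-body interaction, $\theta=m/N$ exactly. If $m/N\to\theta_0\in(0,1)$, Stirling's formula turns Eq. (4) into

$$q\to1+\theta_0,\qquad \lambda_N\tilde u\to\theta_0(1-\theta_0)^{(1-\theta_0)/\theta_0}\,e^{1/(1-\theta_0)} .$$

Thus the scale $\lambda$ emerges even when the energy contains no such parameter.

### 2.3 Log-concavity and an exact identity

We use the following known facts about a random vector X in $\mathbb R^n$ with log-concave density $\varphi$.

* **(a)** Its marginals are log-concave [14].
* **(b)** In one dimension, $\varphi(x)\le C\sigma^{-1}e^{-c|x-\mu|/\sigma}$, where $\mu$ and $\sigma$ are the mean and standard deviation. The hazard rate is nondecreasing [15].
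* **(c)** $\operatorname{Var}\ln\varphi(X)\le n$ [16].
* **(d)** If $n\ge2$, the covariance eigenvalues are at most $\sigma^2$, and g is 1-Lipschitz, then $g(X)$ differs from its mean by more than t with probability at most $Ce^{-ct/(\sigma\sqrt{\ln n})}$. This is Klartag's Poincaré bound [17] combined with [18].
* **(e)** In fixed dimension, weak convergence of log-concave densities to a density implies convergence in total variation [19].

Since A and B have nonnegative coefficients, $\ln A$ and $\ln B$ are convex in x. Hence $(x_1,\dots,x_n)$ has the log-concave density $\varphi=e^{\sum x_i}\rho$, and f is log-concave. Also, $\rho$ is nonincreasing in each $u_i$, so $p_N$ is nonincreasing.

For a positive vector u of length k and $1\le m\le k$, set

$$\pi_i^m=\frac{u_i\partial_ie_m}{e_m},\qquad z_m=\frac{e_{m-1}}{e_m},\qquad s(t)=\frac t{1+t},$$

with $\pi_i^0=0$. Then $\sum_i\pi_i^m=m$, and Newton's inequalities give $z_{m+1}\ge(1+1/m)z_m$.

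Let $u^{(i)}$ be u with $u_i$ omitted. The odds $\pi_i^m/(1-\pi_i^m)=u_iz_m(u^{(i)})$ increase with m, and $\pi_i^k=1$. So the numbers $d_i=\pi_i^m-\pi_i^{m-1}$ are nonnegative and sum to 1. The identity $e_{m-1}(u^{(i)})=(1-\pi_i^{m-1})e_{m-1}(u)$ gives $\pi_i^m=z_mu_i(1-\pi_i^m+d_i)$. Therefore

$$\pi_i^m=s(z_mu_i)(1+d_i),\qquad m-1\le\sum_i s(z_mu_i)\le m. \tag{5}$$

Relations of this kind are familiar from rejective sampling [20,21].

Differentiating Eq. (2) in the sense of measures gives

$$-u_i\partial_i\rho=\sum_{m=1}^n\pi_i^m\omega_m,\qquad \omega_m=\frac{e_m}{ZB}\Big[\frac{a_{m+1}}B\mathbf 1\{A<E\}+a_m\delta(A-E)\Big]du. \tag{6}$$

Let $\mathbb P$ be the law of a triple $(u,M,I)$ which gives weight $n^{-1}\pi_i^m(u)\,\omega_m(du)$ to $M=m$, $I=i$. Write $\mathbb E$ for its expectation.

A nonincreasing function r vanishing at infinity satisfies $r(t)=\int_{y>t}y^{-1}(-y\,dr(y))$, which is Khinchine's representation. Apply this to $\rho$ in each coordinate. It shows that $\mathbb P$ is a probability measure, and that multiplying $u_I$ by an independent uniform variable U on $(0,1)$ produces a vector with law $\rho$, even conditionally on I.

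In particular, $x_I+\ln U$ has density f. Hence $L\ge1$, $f(x)=\mathbb E[e^{x-x_I};x_I>x]$, and

$$\Phi(x)-f(x)=\mathbb P(x_I\le x)=\mathbb E\sum_{i=1}^n\frac{\pi_i^M}M\mathbf 1\{x_i\le x\}. \tag{7}$$

### 2.4 Typical configurations

We may assume that N is large, since the bounds containing powers of N are trivial otherwise. Put $\Delta=C_0N^{-1/3}\ln N$, with $C_0$ a large absolute constant. A positive vector of length n or N is *typical* if the empirical distribution function of its logarithms is uniformly within $\Delta$ of $\Phi$.

**Lemma 1.** The configuration is typical with probability at least $1-1/n$, both in the microcanonical ensemble and under $\mathbb P$.

*Proof.* We first bound the covariance of $X=(x_1,\dots,x_n)$. By exchangeability, one eigenvalue is $n^{-1}\operatorname{Var}\sum_{i\le n}x_i$ and the others are at most $2L^2$. Put $\tau=u_NB/E\in(0,1]$. Then

$$\sum_{i\le n}x_i=\ln\varphi(X)-x_N+\ln\tau+\text{const}.$$

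Let $u_j$ be the largest of all N energies. Since H is symmetric, affine in each variable and has nonnegative coefficients, we have $\partial_NH\ge\partial_jH$ and $u_j\partial_jH\ge u_i\partial_iH$ for all i. Also $\sum_iu_i\partial_iH\ge E$. Thus $\tau\ge u_N/(Nu_j)$, and

$$|\ln\tau|\le\ln N+\Big(\sum_i(x_i-x_N)^2\Big)^{1/2}.$$

By (c), the standard deviation of $\sum_{i\le n}x_i$ is at most $\sqrt n+L+\ln N+2L\sqrt N$. All covariance eigenvalues are therefore at most $CL^2$.

Let $r=\lceil n^{2/3}\ln n\rceil$. The average of r consecutive order statistics of X is an $r^{-1/2}$-Lipschitz function. By (d), there is an event $\Omega$ of probability at least $1-1/n$ on which every such average is within $h=CLn^{-1/3}\ln n$ of its mean.

For $X,X'\in\Omega$ this gives $x_{(j+1)}\le x'_{(j+r)}+2h$ for $0\le j\le n-r$. Their empirical distribution functions thus satisfy $\hat\Phi_X(t+2h)\ge\hat\Phi_{X'}(t)-r/n$, and likewise with X and $X'$ exchanged. Averaging over $X'$ and using $f\le C/L$, we obtain

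$$\sup_t|\hat\Phi_X(t)-\Phi(t)|\le Ch/L+(r+1)/n\qquad\text{on }\Omega.$$

Adding or changing one coordinate alters $\hat\Phi$ by at most $1/n$, which covers both stated ensembles. ∎

### 2.5 The local exponent

From now on, local exponents are regarded as functions of $x=\ln u$. A density of x with local exponent F has logarithmic derivative $1-F$.

Let $\mathcal G$ be any event determined by $(u,M)$ on which u is typical, with $\mathbb P(\mathcal G^c)\le\Delta$. Define

$$G(x)=\frac nM\,s(z_Me^x),\qquad F(x)=\mathbb E[G(x);\mathcal G].$$

This F has the form (3), and $F(-\infty)=0$. Choose y with $\bar\Phi(y)=2\Delta$, and put $b=y+1$.

**Lemma 2.** We have $F(b)\le C\ln N$. With $\varepsilon=C\Delta\ln N$, we also have $f(b)\le\varepsilon$, $\bar\Phi(b)\le\varepsilon$, and

$$\Big|f(x)-\int_{-\infty}^x(1-F)f\Big|\le\varepsilon\qquad(x\le b). \tag{8}$$

*Proof.* By Eq. (5), $\pi_i^M/M=G(x_i)(1+d_i)/n$. On $\mathcal G$, a fraction at least $\bar\Phi(y-1)/2$ of the $x_i$ exceed $y-1$. Since G is increasing, Eq. (7) gives

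$$\tfrac12\bar\Phi(y-1)F(y-1)\le\mathbb P(x_I>y-1)=\bar\Phi(y-1)+f(y-1).$$

The hazard rate $f/\bar\Phi$ is nondecreasing, and its integral over $[y-1,y]$ is at most $\ln(1/2\Delta)$. Hence $F(y-1)\le C\ln N$. Since $G(x+t)\le e^tG(x)$ for $t\ge0$, also $F(b)\le C\ln N$.

Monotonicity of $p_N$ gives $f(t)\ge e^{t-b}f(b)$ for $t\le b$. So $(1-e^{-1})f(b)\le\bar\Phi(y)=2\Delta$, and clearly $\bar\Phi(b)\le2\Delta$.

Finally, for $x\le b$ the function $G\,\mathbf 1_{(-\infty,x]}$ has total variation at most $2G(b)$. Using $\sum d_i=1$, on $\mathcal G$ we get

$$\Big|\sum_i\frac{\pi_i^M}M\mathbf 1\{x_i\le x\}-\int_{-\infty}^xGf\Big|\le\Big(\frac1n+2\Delta\Big)G(b).$$

Take expectations in Eq. (7). The event $\mathcal G^c$ contributes at most $\Delta$, and Eq. (8) follows. ∎

The next step is a stability estimate in the spirit of Stein's method.

**Lemma 3.** Let F be continuous and nondecreasing, with $F(-\infty)=0$. Suppose that Eq. (8) holds, that $f(b),\bar\Phi(b)\le\varepsilon$, and that $1/N\le\varepsilon\le c/L$ with c small enough. Then there is a probability density with local exponent F, and its $L^1$ distance from f is at most $C\varepsilon L\ln N$.

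*Proof.* By (b), there is an interval $J\subset(-\infty,b]$ of length at most $CL\ln N$ such that $f\le\varepsilon$ at its endpoints and $\int_{J^c}f\le2\varepsilon$. Also by (b), there is $x_*\in J$ with $f(x_*)\ge c'/L$ for an absolute $c'>0$. For small c this gives $f(x_*)\ge11\varepsilon$.

Put $R(x)=\int_{-\infty}^x(1-F)f$. Then $R(x_*)>2\varepsilon\ge R(b)$, so $F>1$ somewhere to the left of b. Choose $x_0<b$ with $F(x_0)=1$, and let

$$g(x)=\exp\int_{x_0}^x(1-F).$$

This function is log-concave, integrable and at most 1. Direct differentiation gives $(R/g)'=-(f-R)(1/g)'$. Since $1/g$ is monotone on each side of $x_0$, Eq. (8) yields

$$|R(x)/g(x)-R(x_0)|\le\varepsilon\,(1/g(x)-1)\qquad(x\le b).$$

Hence $\psi=R(x_0)g$ satisfies $|f-\psi|\le2\varepsilon$ on $(-\infty,b]$.

Now $\psi(x_*)\ge9\varepsilon$, while $\psi\le3\varepsilon$ at the endpoints of J. By log-concavity, $\psi\le3\varepsilon e^{-t/|J|}$ at distance t outside J. Therefore $\|f-\psi\|_1\le C\varepsilon L\ln N$. Normalizing $\psi$ at most doubles this error. ∎

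*Proof of Theorem 1.* Let $\mathcal G$ be the event that u is typical. Lemmas 1–3 give the bound $CLN^{-1/3}\ln^3N$ when $\varepsilon L\le c$, and that bound is trivial otherwise.

For the second bound, let $F_0=1-f'/f$, set to $+\infty$ to the right of the support. It is nonnegative and nondecreasing. Put $F_1=\min(F_0,2)$. Let $f_1$ agree with f until $F_0$ reaches 2, and continue it continuously from there with logarithmic derivative $-1$. Then $f_1\le C/L$ and $\|f_1-f\|_1\le C/L$. Define

$$D(x)=\int\ln\big(1+e^{-|x-t|}\big)\,dF_1(t),\qquad \psi=f_1e^{-D}.$$

The local exponent of $\psi$ is $F_1+D'=F_1(-\infty)+\int s(e^{x-t})\,dF_1(t)$, which has the form (3). Since $dF_1$ has mass at most 2,

$$\|f_1-\psi\|_1\le\|f_1\|_\infty\|D\|_1\le C/L.$$

Normalizing $\psi$ proves the second bound. The minimum of the two bounds is at most their geometric mean. ∎

### 2.6 All thermodynamic limits

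*Proof of Theorem 2.* Suppose that $p_N$ converges weakly to a probability measure on $(0,\infty)$. The densities $p^{(N)}\in\mathcal T$ of Theorem 1 have the same limit. Let $F_N$ and $\kappa_N$ be their exponents and measures.

Integration by parts gives $\int F_Np^{(N)}du=1$, and the integrand in Eq. (3) is at least $\min(u,1)$. So the masses of $\kappa_N$ are bounded. Along a subsequence, $\kappa_N$ converges weakly on the compact space $[0,\infty]$, and $F_N$ converges locally uniformly to some F of the form (3). Thus

$$p^{(N)}(u)/p^{(N)}(1)\to\exp\Big(-\int_1^uF(v)\,dv/v\Big)$$

locally uniformly. Testing against compactly supported functions shows that the limit measure has a density p proportional to the right side. Hence $p\in\mathcal T$.

By Lemma 1, the empirical distribution converges in probability to p. Exchangeability then gives weak convergence of the k-subsystem laws to $p^{\otimes k}$. Facts (a) and (e), applied to the logarithms, give convergence in total variation.

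Conversely, first let $p\propto\prod_{j=1}^r(1+z_ju)^{-\gamma_j}$, with distinct $z_j>0$, all $\gamma_j>0$, and $\gamma=\sum\gamma_j>1$. We use the entropy argument of [22]. Put $\ell_j=\int\ln(1+z_ju)\,p\,du$, and for large N choose

$$a_m=\sum_je^{-n\ell_j}z_j^m,\qquad E=1-\sum_je^{-n\ell_j}.$$

With $S_j=\sum_{i\le n}[\ln(1+z_ju_i)-\ell_j]$, Eq. (2) becomes $\rho\propto Wp^{\otimes n}$, where

$$W=\frac{e^{\sum_j\gamma_jS_j}}{\sum_jz_je^{S_j}}\;\mathbf 1\Big\{\sum_je^{S_j}<1\Big\}.$$

On the support of W all $S_j<0$. Since $\gamma>1$, this gives $W\le1/\min z_j$.

The functions 1 and $\ln(1+z_ju)$ are linearly independent. By the multivariate central limit theorem, the event that all $S_j\in[-2\sqrt n,-\sqrt n]$ has $p^{\otimes n}$-probability bounded away from zero. On that event, $W\ge e^{-2\gamma\sqrt n}/\max z_j$ for large n.

It follows that $\rho\le e^{O(\sqrt n)}p^{\otimes n}$. Superadditivity of relative entropy now gives

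$$D_{\rm KL}(p_N\|p)\le n^{-1}D_{\rm KL}(\rho\|p^{\otimes n})=O(n^{-1/2}),$$

so $p_N\to p$ by Pinsker's inequality.

For general $p\in\mathcal T$, approximate $\kappa$ weakly by finitely supported measures on $(0,\infty)$. The functions $\exp\int_0^x(1-F)$ are log-concave and converge locally uniformly to a positive integrable function. They therefore eventually share an exponential bound and converge in $L^1$. A diagonal sequence completes the proof. ∎

### 2.7 Log-concave couplings

*Proof of Theorem 3.* Let $\Theta(z)=\int s(zu)\,p_N(u)\,du$, which increases continuously from 0 to 1. For a typical vector, Eq. (5) gives

$$|\Theta(z_m)-m/N|\le2\Delta. \tag{9}$$

*Step 1: the interaction order concentrates.* Take a typical vector u of length $k\in\{n,N\}$, and $j\in\{0,1\}$. Consider the weights $w_m=a_{m+j}e_m(u)$ for $1\le m\le k$, assumed not all zero.

By log-concavity and Newton's inequalities, the successive ratios $w_{m+1}/w_m$ decrease by a factor of at least $e^{1/N}$ at each step. If $m_*$ is a maximizer, then

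$$w_{m_*\pm t}\le w_{m_*}e^{-t(t-1)/2N}. \tag{10}$$

Now take two such sequences, built from $(u,j)$ and $(u',j')$, with maximizers m and $m'\ge m+2$. Then

$$z_{m+1}(u)\ge\frac{a_{m+j+1}}{a_{m+j}}\ge\frac{a_{m'+j'}}{a_{m'+j'-1}}\ge z_{m'}(u').$$

Eq. (9) gives $m'-m\le1+4N\Delta$. So all these maximizers lie in one interval of length $CN\Delta$.

The number $N\theta$ is the microcanonical average of the mean of m under the weights $a_me_m$. By Lemma 1 and Eq. (10), it lies within $CN\Delta$ of that interval. By Eq. (6), the law of M given u is a mixture of laws proportional to $m\,a_{m+j}e_m(u)$, with $j=0,1$. The factor m changes Eq. (10) by at most a factor N. Hence the event

$$\mathcal G=\{u\text{ typical},\ |M/N-\theta|\le C\Delta\}$$

has $\mathbb P(\mathcal G^c)\le\Delta$. We apply Lemma 2 with this event.

*Step 2: a single scale suffices.* Define $\lambda$ by $\Theta(\lambda)=\theta$, and put $v=e^b$. For $u\le v$,

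$$0\le\partial_z\frac{s(zu)}{s(zv)}=\frac{u(1-u/v)}{(1+zu)^2}\le\partial_zs(zu).$$

Consequently,

$$\int_{-\infty}^b\Big|G(x)-G(b)\frac{s(\lambda e^x)}{s(\lambda v)}\Big|f(x)\,dx\le G(b)\,|\Theta(z_M)-\Theta(\lambda)|.$$

On $\mathcal G$, the right side is at most $C\Delta G(b)$ by Eq. (9). Since $F(b)\le C\ln N$, Eq. (8) remains true, with a larger constant in $\varepsilon$, when F is replaced by

$$\tilde F(x)=\gamma\,s(\lambda e^x),\qquad\gamma=F(b)/s(\lambda v).$$

*Step 3: the width is bounded.* Put $\eta=1-\theta$. We may assume $\varepsilon\le c\eta^2$ with c small, since the theorem is trivial otherwise. Choose $x'$ with $\Phi(x')=\eta/2$.

From $\theta\ge(1-\eta/2)\,s(\lambda e^{x'})$ we get $1-s(\lambda e^{x'})\ge\eta/2$. Eq. (8) at b gives $\tilde F(x')(1/2-\varepsilon)\le1+\varepsilon$, so $\tilde F(x')\le3$. Hence

$$\int_{-\infty}^{x'}\tilde F\,dx\le\gamma\lambda e^{x'}=\frac{\tilde F(x')}{1-s(\lambda e^{x'})}\le\frac6\eta .$$

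Eq. (8) at $x'$, together with $f\le C/L$, now gives $\eta/2\le C(1+6/\eta)/L+\varepsilon$. Thus $L\le C\eta^{-2}$.

Lemma 3 therefore applies to $\tilde F$. It shows that $\gamma>1$ and gives the stated bound on $\|p_N-p_{\lambda,\gamma}\|_1$. Finally, $\int s(\lambda u)\,p_{\lambda,\gamma}\,du=1/\gamma$ and $\int s(\lambda u)\,p_N\,du=\theta$. So $|1/\gamma-\theta|$ obeys the same bound. ∎

*Proof of the Corollary.* Eq. (4) is invariant under a change of the unit of energy, so we choose units in which $\lambda=1$ in Theorem 3. Then $p_N\to p_{1,1/\theta_0}$. The width L is bounded, so (b) makes $\ln(1+u_1)$ uniformly integrable. With Lemma 1, this gives

$$\frac1N\sum_i\ln(1+u_i)\to\frac{\theta_0}{1-\theta_0}$$

in probability. Choose typical configurations on the energy surface along which this limit holds, and let m maximize $a_me_m(u)$. By Step 1, $m/N\to\theta_0$.

Maximality implies that the intervals $[a_{m+1}/a_m,\ a_m/a_{m-1}]$ and $[z_m,z_{m+1}]$ intersect. Take $\lambda_N$ in the intersection. Eq. (9) gives $\Theta(\lambda_N)\to\theta_0$, and hence $\lambda_N\to1$.

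Now $\lambda_N^me_m$ is the largest of the $N+1$ terms in $\prod_i(1+\lambda_Nu_i)=\sum_k\lambda_N^ke_k$. Also $a_me_m\le E\le Na_me_m$. Therefore

$$\ln(E\lambda_N^m/a_m)=\sum_i\ln(1+\lambda_Nu_i)+O(\ln N),$$

which proves Eq. (4). ∎

## 3 Analysis of income distributions

Yakovenko and Rosser [23] describe United States incomes by an exponential bulk and a Pareto tail. Liu et al. [1] fit the whole range by one q-exponential. We fit no data here, but the theorems show what such fits can establish.

A successful q-exponential fit does not identify the interaction. The couplings $\lambda^{m-1}$ and a suitable pure m-body interaction produce the same limit, so the fitted $\lambda$ need not be a pair coupling. Within the log-concave family, what the exponent measures is $\theta$. The limiting cumulative distribution has Pareto exponent $(1-\theta)/\theta$. Its mean is finite exactly when $\theta<1/2$, and its Gini coefficient is then $(1-\theta)/(2-3\theta)$.

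General couplings give a much larger family. If $p(0+)<\infty$, Eq. (3) says that $p/p(0+)$ is the Laplace transform of a generalized gamma convolution [13]. The bounded limits are therefore exactly the normalizable superstatistical laws $p(u)\propto\int e^{-\beta u}\mu(d\beta)$ with $\mu$ in that class. The class contains the gamma, inverse gamma and log-normal distributions [13]. Each resulting law is realized by an isolated system of the form (1), with no temperature fluctuations assumed.

There is also a restriction that no choice of nonnegative couplings can avoid. Since f is log-concave, the local exponent of $p_N$ is nondecreasing at every N, and the same holds in the limit. Consider the three-parameter income law of Banerjee and Yakovenko [24],

$$p(u)\propto e^{-(r_0/T)\arctan(u/r_0)}\big[1+(u/r_0)^2\big]^{-\gamma/2}.$$

Its local exponent is $u(r_0^2/T+\gamma u)/(r_0^2+u^2)$. This exceeds $\gamma$ for $u>\gamma T$ and tends to $\gamma$ at infinity, so it is not monotone. Hence this law is not the limit of any sequence of systems (1). More generally, a distribution whose bulk becomes steeper than its Pareto tail rules out the whole family of models.

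## 4 Summary

First, the entropy hypothesis of [1] is unnecessary: the distribution follows from equal a priori probability on the exact energy surface, with a finite-size error bound. Second, for arbitrary nonnegative couplings the possible thermodynamic limits are exactly the densities satisfying Eq. (3). Third, the q-exponential holds for all log-concave couplings with $\theta$ bounded away from 1, and its index is $q=1+\theta$. Fourth, the model makes a prediction about incomes that does not depend on its parameters, namely that the local exponent never decreases.

The proofs use nonnegative couplings and a constant density of states for each subsystem. The rates of convergence are not claimed to be optimal.
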